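\documentclass[11pt,reqno,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bpi}{\bm{\pi}}
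\newcommand{\bF}{\bm{\mathcal{F}}}
\newcommand{\bI}{\bm{\mathcal{I}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\title[Discrete mean-field limits by symmetrization]{Convergence of free
energies for mean-field systems on discrete spaces by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Erbar, Fathi, Laschos
and Schlichting that well-prepared mean-field particle systems on a finite set
converge to the McKean--Vlasov dynamics, together with their free energies. The
point is that initial data are well-prepared exactly when their entropy relative
to their own symmetrization is $o(N)$, and that this relative entropy cannot
increase in time.
\end{abstract}

\maketitle

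\section{Introduction}

This note concerns the derivation from particle systems of the McKean--Vlasov
equation
\begin{equation}\label{e:MV}
  \dot c(t)=c(t)\,Q(c(t))
\end{equation}
on a finite set $\cX=\{1,\dots,d\}$. The unknown $c(t)$ is a probability vector,
and the rate matrix $Q$ depends on it. In the underlying microscopic model, each
of $N$ particles jumps on $\cX$ at rates determined by its position and by the
empirical measure of the system.

For rates of Gibbs type, Erbar, Fathi, Laschos and Schlichting proved the
following as the main result of \cite{EFLS} (Theorem~3.10 there). Suppose that
at time zero the law of the empirical measure converges, and that the relative
entropy per particle converges to the free energy of the limit. Then both
convergences hold at every later time, and the limit solves the Liouville
equation of \eqref{e:MV}. The limiting empirical measure may be random, and the
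particles need not be exchangeable.

We prove this statement in the same generality, see Theorem~\ref{thm:main}. The
argument rests on one observation. Let $\bmu$ be a law on $\cX^N$ and
$\bar{\bmu}$ its average over all relabellings of the particles. Up to a
uniformly small error, the microscopic free energy per particle exceeds the
macroscopic one by the relative entropy $\frac1N\cH(\bmu\mid\bar{\bmu})$. Since
the dynamics ignores labels, $\bmu$ and $\bar{\bmu}$ evolve under the same
Markov semigroup, so this excess cannot grow. The convergence of the free
energies is thereby reduced to that of the empirical measures, which is a
Gronwall estimate.

\subsection{The variational approach}

The proof in \cite{EFLS} follows the scheme of Sandier and Serfaty
\cite{SS,Serfaty}. It constructs a metric for which \eqref{e:MV} is a gradient
flow, lifts it to random measures by a superposition principle, and combines
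tightness in the Skorokhod space with $\liminf$ estimates for the entropy, the
action and the Fisher information. Variational proofs of analogous theorems have
since been given for chemical reaction networks \cite[Theorem~4.7]{MM}, for
population dynamics \cite{HT} and for interacting diffusions \cite{CDP}.

None of this machinery is used below. We need no compactness argument, no
uniqueness theory for the Liouville equation and no reversibility. The metric of
\cite{EFLS} and the $\liminf$ estimates along arbitrary curves are of
independent interest, but they do not enter the statement of the theorem, and we
do not reprove them. Along solutions, the convergence of the dissipation comes
out as a consequence (Corollary~\ref{cor:diss}).

\subsection{Laws of large numbers and entropy}

The convergence of the empirical measures goes back to Kurtz \cite{Kurtz}; see
\cite[Theorem~2.2]{BDFR} for the present models. That this half of the theorem
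is accessible by classical means is already noted in \cite{EFLS}. We include the
standard mean-square argument, and refer to Armbruster \cite{Arm} for an earlier
proof by ordinary differential equations alone.

The closest precedent for our treatment of the entropy is due to Gottlieb
\cite[Theorem~3.5]{Gottlieb}. He showed that on a finite set the entropy per
particle of a chaotic sequence of \emph{symmetric} laws always converges to the
entropy of the limit. Together with the result of Kurtz, this essentially covers
exchangeable data with a deterministic limit. The free energy was obtained as a
limit of relative entropies of product measures by Budhiraja, Dupuis, Fischer
and Ramanan \cite{BDFR}. Lim and Zhang \cite{LZ} estimate the entropy relative
to a tensorized solution, on general state spaces, by means of a concentration
inequality and under a second-order condition on the rates.

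Without symmetry, the law of the empirical measure no longer determines the
entropy, and this is where $\cH(\bmu\mid\bar{\bmu})$ is needed. Written as a
conditional relative entropy, this term appears in the proof of
\cite[Proposition~3.7]{EFLS}, where it is bounded below by zero and dropped. Its
monotonicity is a case of the data processing inequality. For a general symmetry
group it is known in quantum information theory as the monotonicity of the
$G$-asymmetry, or relative entropy of frameness \cite{VAWJ,GMS}. Thus each
ingredient is known. Our contribution is to notice that this monotonicity
propagates well-preparedness, and so replaces the variational argument.

\subsection{Outline}

Section~\ref{S:setting} describes the limit equation and the particle system.
Section~\ref{S:limit} contains three lemmas, followed by the theorem and its
consequences. An elementary bound on multinomial coefficients is proved in
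Appendix~\ref{S:count}.

\section{Mean-field systems on discrete spaces}\label{S:setting}

We recall the setting of \cite{EFLS}, starting with the macroscopic objects in
Section~\ref{S:macro} and turning to the particles in Section~\ref{S:micro}.

\begin{notation}
We view $\cP(\cX)$ as the unit simplex of $\R^d$, with vertices $e_x$ and
Euclidean norm $|\cdot|$. Bold letters refer to $\cX^N$, and $\CC,\MM$ are
probability measures on $\cP(\cX)$. Weak convergence is written
$\rightharpoonup$, and $0\log0=0$. The relative entropy of two probability
vectors is $\cH(\mu\mid\rho)=\sum_k\mu_k\log(\mu_k/\rho_k)\ge0$, where terms
with $\mu_k=0$ are omitted. The diagonal of a rate matrix is always such that
the rows sum to zero.
\end{notation}

\subsection{The limit dynamics}\label{S:macro}

Let $K_x$, $x\in\cX$, be $C^2$ functions on a neighborhood of $\cP(\cX)$. Put
$U(\nu)=\sum_x\nu_xK_x(\nu)$ and $H_x=\partial_{\nu_x}U$. The free energy, its
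minimum and its average under $\MM\in\cP(\cP(\cX))$ are
\[
  \cF(\nu)=\sum_x\nu_x\log\nu_x+U(\nu),\qquad
  \cF_0=\min_{\cP(\cX)}\cF,\qquad
  \FF(\MM)=\int\cF\,d\MM .
\]
Note that $\cF$ is continuous on the whole compact simplex. The rates in
\eqref{e:MV} are
\[
  Q_{xy}(\nu)=e^{-\frac12(H_y(\nu)-H_x(\nu))}A_{xy}(\nu),\qquad x\ne y,
\]
where $A(\nu)$ is a symmetric irreducible matrix with non-negative entries,
Lipschitz in $\nu$. Hence $Q$ is Lipschitz, and so is the vector field
\[
  b(\nu):=\nu Q(\nu)=\sum_{x\ne y}\nu_xQ_{xy}(\nu)(e_y-e_x).
\]
We write $\ell$ for the Lipschitz constant of $b$.

Equation \eqref{e:MV} generates a continuous flow $(\Phi_t)_{t\ge0}$ on
$\cP(\cX)$. Indeed, extend $Q$ to $\R^d$ by composing it with the nearest-point
projection onto the simplex. The Cauchy--Lipschitz theorem then gives a global
flow. Each trajectory solves the forward equation of a Markov chain with
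time-dependent rates $Q(c(t))$, so it stays in $\cP(\cX)$ if it starts there.

Random initial data are described by the Liouville equation
\begin{equation}\label{e:Liouville}
  \partial_t\CC+\operatorname{div}(\CC\,b)=0 .
\end{equation}
A weak solution is a weakly continuous curve in $\cP(\cP(\cX))$ such that
\[
  \int_0^\infty\!\!\int\big(\partial_t\varphi+\skp{\nabla\varphi}{b}\big)\,
  d\CC(t)\,dt=0
  \qquad\text{for all }\varphi\in C^1_c\big((0,\infty)\times\cP(\cX)\big).
\]
For any $\CC(0)$, the curve
\begin{equation}\label{e:push}
  \CC(t):=(\Phi_t)_\#\CC(0)
\end{equation}
is a weak solution, because for this curve the left-hand side equals
$\int\!\int_0^\infty\frac{d}{dt}\varphi(t,\Phi_t(\nu))\,dt\,\CC(0,d\nu)=0$.

\subsection{The \texorpdfstring{$N$}{N}-particle dynamics}\label{S:micro}

The empirical measure of $\bx\in\cX^N$ is $L^N\bx=\frac1N\sum_ie_{x_i}$, and
$\cP_N(\cX)$ denotes the range of $L^N$. The Gibbs measure and the microscopic
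free energy are
\[
  \bpi^N_{\bx}=\frac{1}{\bZ^N}e^{-NU(L^N\bx)},\qquad
  \bF^N(\bmu)=\cH(\bmu\mid\bpi^N),
\]
with $\bZ^N$ the normalizing constant. When the empirical measure is $\nu$, each
particle at $x$ jumps to $y\ne x$ at rate
\[
  Q^N_{xy}(\nu)=
  \exp\Big(-\tfrac N2\Big[U\big(\nu+\tfrac{e_y-e_x}{N}\big)-U(\nu)\Big]\Big)
  A^N_{xy}(\nu),
\]
where $A^N(\nu)$ is again symmetric and irreducible with non-negative entries.
If $\nu_x=0$, this rate is never used, and we set $Q^N_{xy}(\nu)=Q_{xy}(\nu)$.
These jumps define a rate matrix $\bQ^N$ on $\cX^N$. The law $\bc^N(t)$ of the
corresponding Markov chain $\bX^N(t)$ solves
\begin{equation}\label{e:master}
  \dot{\bc}^N(t)=\bc^N(t)\,\bQ^N .
\end{equation}
We abbreviate $L^N_t:=L^N\bX^N(t)$, a random variable with law
$L^N_\#\bc^N(t)$.

\begin{assume}\label{ass}
As $N\to\infty$, we have $A^N\to A$ uniformly on $\cP(\cX)$.
\end{assume}

\begin{remark}
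This is Assumption~1 of \cite{EFLS}. Uniformity is implicit there and is used in
the proof of \cite[Proposition~3.8]{EFLS}. Pointwise convergence would not
suffice. Take $A^N=2A$ on $\cP_N(\cX)\setminus\bigcup_{M<N}\cP_M(\cX)$ and
$A^N=A$ elsewhere. Then $A^N\to A$ pointwise, but for prime $N$ the system runs
at double speed except at the vertices of the simplex.
\end{remark}

By Taylor's formula,
$N[U(\nu+\frac{e_y-e_x}N)-U(\nu)]=H_y(\nu)-H_x(\nu)+O(1/N)$ uniformly in $\nu$.
Hence $\max_{\cP_N(\cX)}|Q^N_{xy}-Q_{xy}|\to0$. With $b^N(\nu):=\nu Q^N(\nu)$,
it follows that
\begin{equation}\label{e:rates}
  \eps_N:=\max_{\cP_N(\cX)}|b^N-b|\to0,\qquad
  q:=\sup_N\max_{\nu\in\cP_N(\cX)}\sum_{x\ne y}\nu_xQ^N_{xy}(\nu)<\infty .
\end{equation}

\section{From the particle system to the mean-field equation}\label{S:limit}

We treat the empirical measure in Section~\ref{S:LLN} and the free energy in
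Section~\ref{S:sym}. The two are combined in Section~\ref{S:main}.

\subsection{Convergence of empirical measures}\label{S:LLN}

\begin{lemma}[Law of large numbers]\label{lem:LLN}
For every initial law and every $t\ge0$,
\[
  \EX\big|L^N_t-\Phi_t(L^N_0)\big|^2
  \le\Big(\eps_N^2+\frac{2q}{N}\Big)e^{(2\ell+1)t}.
\]
\end{lemma}

\begin{proof}
By conditioning we may assume that $\bX^N(0)$ is deterministic. Put
$u(t)=\Phi_t(L^N_0)$ and $m(t)=\EX|L^N_t-u(t)|^2$, so that $m(0)=0$. The
empirical measure jumps from $\nu$ to $\nu+(e_y-e_x)/N$ at rate
$N\nu_xQ^N_{xy}(\nu)$, and this jump changes $|\nu-u|^2$ by
$\frac2N\skp{\nu-u}{e_y-e_x}+\frac2{N^2}$. Thus \eqref{e:master} and
$\dot u=b(u)$ give
\[
  \dot m(t)\le
  2\,\EX\big\langle L^N_t-u(t),\,b^N(L^N_t)-b(u(t))\big\rangle+\frac{2q}N .
\]
Since $|b^N(\nu)-b(u)|\le\eps_N+\ell|\nu-u|$ and
$2\eps_N|\nu-u|\le\eps_N^2+|\nu-u|^2$, we obtain
$\dot m\le(2\ell+1)m+\eps_N^2+2q/N$. Gronwall's lemma yields the claim.
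\end{proof}

\subsection{Free energy and symmetrization}\label{S:sym}

The symmetric group $S_N$ acts on $\cX^N$ by permuting coordinates. Its orbits
are the sets $\cT_N(\nu)=\{\bx:L^N\bx=\nu\}$ with $\nu\in\cP_N(\cX)$. We define
the \emph{symmetrization} and the \emph{asymmetry} of $\bmu\in\cP(\cX^N)$ by
\[
  \bar{\bmu}_{\bx}:=\frac1{N!}\sum_{\sigma\in S_N}\bmu_{\sigma\bx},\qquad
  \cD(\bmu):=\cH(\bmu\mid\bar{\bmu})\in[0,\infty).
\]
In words, $\bar{\bmu}$ spreads the mass that $\bmu$ gives to each orbit
uniformly over that orbit.

\begin{lemma}[Monotonicity of the asymmetry]\label{lem:mono}
Every solution of \eqref{e:master} satisfies $\cD(\bc^N(t))\le\cD(\bc^N(0))$ for
all $t\ge0$.
\end{lemma}

\begin{proof}
Put $\bmu=\bc^N(0)$ and $\bP=e^{t\bQ^N}$, so that $\bc^N(t)=\bmu\bP$. The rates
do not depend on the labels of the particles. Hence
$\bP_{\sigma\bx,\sigma\by}=\bP_{\bx,\by}$ for all $\sigma\in S_N$, and the
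symmetrization of $\bmu\bP$ is $\bar{\bmu}\bP$. Jensen's inequality for
$s\mapsto s\log s$ (the log-sum inequality) gives, for each $\by$,
\[
  (\bmu\bP)_{\by}\log\frac{(\bmu\bP)_{\by}}{(\bar{\bmu}\bP)_{\by}}
  \le\sum_{\bx}\bmu_{\bx}\bP_{\bx,\by}\log\frac{\bmu_{\bx}}{\bar{\bmu}_{\bx}} .
\]
Now sum over $\by$ and use $\sum_{\by}\bP_{\bx,\by}=1$.
\end{proof}

\begin{lemma}[Splitting of the free energy]\label{lem:split}
As $N\to\infty$, uniformly in $\bmu\in\cP(\cX^N)$,
\begin{equation}\label{e:split}
  \frac1N\bF^N(\bmu)=\FF(L^N_\#\bmu)-\cF_0+\frac1N\cD(\bmu)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\MM=L^N_\#\bmu$ and $z(\nu)=|\cT_N(\nu)|\,e^{-NU(\nu)}$. For
$\bx\in\cT_N(\nu)$ we have $\bar{\bmu}_{\bx}=\MM(\nu)/|\cT_N(\nu)|$, and so
$\bar{\bmu}_{\bx}/\bpi^N_{\bx}=\MM(\nu)\bZ^N/z(\nu)$. Therefore
\begin{equation}\label{e:exact}
\begin{split}
  \bF^N(\bmu)-\cD(\bmu)
  &=\sum_{\bx}\bmu_{\bx}\log\frac{\bar{\bmu}_{\bx}}{\bpi^N_{\bx}}\\
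  &=\sum_\nu\MM(\nu)\log\MM(\nu)-\sum_\nu\MM(\nu)\log z(\nu)+\log\bZ^N,
\end{split}
\end{equation}
where $\nu$ runs over $\cP_N(\cX)$. With $\gamma_N=d(1+\log N)=o(N)$,
Lemma~\ref{lem:count} gives
\[
  \log|\cP_N(\cX)|\le\gamma_N,\qquad |\log z(\nu)+N\cF(\nu)|\le\gamma_N .
\]
Consider the three terms in the last line of \eqref{e:exact}. The first lies in
$[-\gamma_N,0]$. The second, with its sign, is within $\gamma_N$ of $N\FF(\MM)$.
Since $\bZ^N=\sum_\nu z(\nu)$ lies between $\max z$ and $e^{\gamma_N}\max z$,
the third is within $2\gamma_N$ of $-N\min_{\cP_N(\cX)}\cF$. Finally,
$\min_{\cP_N(\cX)}\cF\to\cF_0$, because $\cF$ is continuous and every point of
the simplex is within $O(1/N)$ of $\cP_N(\cX)$.
\end{proof}

\subsection{The convergence theorem}\label{S:main}

The three lemmas give the result of \cite{EFLS} at once.

\begin{theorem}[Mean-field limit with convergence of free energies]
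\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\bc^N$ be solutions of \eqref{e:master}
whose initial data are well-prepared: for some $\CC(0)\in\cP(\cP(\cX))$,
\begin{equation}\label{e:prepared}
  L^N_\#\bc^N(0)\rightharpoonup\CC(0)\qquad\text{and}\qquad
  \frac1N\bF^N(\bc^N(0))\to\FF(\CC(0))-\cF_0 .
\end{equation}
Let $\CC$ be the weak solution \eqref{e:push} of the Liouville equation
\eqref{e:Liouville}. Then for every $t\ge0$,
\begin{equation}\label{e:conclusion}
  L^N_\#\bc^N(t)\rightharpoonup\CC(t)\qquad\text{and}\qquad
  \frac1N\bF^N(\bc^N(t))\to\FF(\CC(t))-\cF_0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $g$ be continuous on $\cP(\cX)$, hence bounded and uniformly continuous.
Lemma~\ref{lem:LLN} shows that $\EX g(L^N_t)-\EX g(\Phi_t(L^N_0))\to0$. Since
$g\circ\Phi_t$ is continuous, we also have
\[
  \EX g(\Phi_t(L^N_0))\to\int g\circ\Phi_t\,d\CC(0)=\int g\,d\CC(t).
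\]
This proves the first claim. Taking $g=\cF$ and applying Lemma~\ref{lem:split},
we find for each $t\ge0$
\begin{equation}\label{e:gap}
  \frac1N\bF^N(\bc^N(t))=\FF(\CC(t))-\cF_0+\frac1N\cD(\bc^N(t))+o(1).
\end{equation}
At $t=0$, this and \eqref{e:prepared} give $\cD(\bc^N(0))=o(N)$. By
Lemma~\ref{lem:mono}, $0\le\cD(\bc^N(t))\le\cD(\bc^N(0))=o(N)$ for all $t$, so
\eqref{e:gap} yields the second claim.
\end{proof}

\begin{corollary}
If in Theorem~\ref{thm:main} we have $\CC(0)=\delta_{c(0)}$, and $c$ solves
\eqref{e:MV}, then $L^N_\#\bc^N(t)\rightharpoonup\delta_{c(t)}$ and
$\frac1N\bF^N(\bc^N(t))\to\cF(c(t))-\cF_0$ for every $t\ge0$.
\end{corollary}

\begin{proof}
In this case \eqref{e:push} reads $\CC(t)=\delta_{c(t)}$.
\end{proof}

\begin{remark}
The Gibbs form of the rates served only to show that $Q$ is Lipschitz and that
\eqref{e:rates} holds. The theorem is therefore valid, with the same proof, for
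any continuous $U$ and any rates $Q^N$ converging uniformly to a Lipschitz
limit. The rates need not be reversible or irreducible.
\end{remark}

\begin{remark}
Given the first condition in \eqref{e:prepared}, formula \eqref{e:gap} shows
that the second is equivalent to $\cD(\bc^N(0))=o(N)$. It is thus automatic for
exchangeable data. In general it cannot be omitted. Take $d=2$, $K=0$ and
$A^N_{12}=1$, and start from a fixed configuration with $\lfloor N/2\rfloor$
particles at site $1$. Then $\CC(t)=\delta_{(1/2,1/2)}$ and
$\FF(\CC(t))=\cF_0$. However, the particles are independent, and each is at its
initial site with probability $p=(1+e^{-2t})/2$. Hence, for all $N$,
\[
  \tfrac1N\bF^N(\bc^N(t))=\log2+p\log p+(1-p)\log(1-p)>0 .
\]
\end{remark}

We close with the link to the gradient flow picture. Let
$\lambda(r,s)=(r-s)(\log r-\log s)$, with $\lambda(0,0)=0$. The Fisher
informations of strictly positive $\nu$ and $\bmu$ are
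\[
  \cI(\nu)=\frac12\sum_{x\ne y}
  \lambda\big(\nu_xQ_{xy}(\nu),\nu_yQ_{yx}(\nu)\big),\qquad
  \bI^N(\bmu)=\frac12\sum_{\bx\ne\by}
  \lambda\big(\bmu_{\bx}\bQ^N_{\bx,\by},\bmu_{\by}\bQ^N_{\by,\bx}\big).
\]
Along solutions they coincide with the actions considered in \cite{EFLS}. The
next statement therefore shows that the remaining terms of the
energy-dissipation balance converge as well.

\begin{corollary}[Convergence of the dissipation]\label{cor:diss}
In Theorem~\ref{thm:main}, let $\bQ^N$ be irreducible and reversible with
respect to $\bpi^N$, as in the gradient flow setting. Then for every $T>0$,
\[
  \frac1N\int_0^T\bI^N(\bc^N(t))\,dt\to\int_0^T\!\!\int\cI\,d\CC(t)\,dt .
\]
\end{corollary}

\begin{proof}
Solutions of \eqref{e:MV} are strictly positive for $t>0$. Indeed, if $c_x(t)=0$
with $t>0$, then $c_x$ has a minimum at $t$, so
$0=\dot c_x(t)=\sum_{y\ne x}c_y(t)Q_{yx}(c(t))$. Thus $c_y(t)=0$ whenever
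$Q_{yx}(c(t))>0$, and irreducibility leads to the contradiction $c(t)=0$. The
same argument applies to \eqref{e:master}. The chain rule and detailed balance
now give $\frac d{dt}\cF(c)=-\cI(c)$ and
$\frac d{dt}\bF^N(\bc^N)=-\bI^N(\bc^N)$ for $t>0$. By continuity of the free
energies at $t=0$, \eqref{e:push} and Tonelli's theorem, the two sides of the
claim equal $\frac1N\big(\bF^N(\bc^N(0))-\bF^N(\bc^N(T))\big)$ and
$\FF(\CC(0))-\FF(\CC(T))$. It remains to apply \eqref{e:conclusion}.
\end{proof}

\appendix
\section{Counting configurations}\label{S:count}

The following bounds are standard in the method of types, see
\cite[Section~11.1]{CT}.

\begin{lemma}\label{lem:count}
Let $\gamma_N=d(1+\log N)$. Then $\log|\cP_N(\cX)|\le\gamma_N$, and for all
$\nu\in\cP_N(\cX)$,
\[
  \Big|\log|\cT_N(\nu)|+N\sum_x\nu_x\log\nu_x\Big|\le\gamma_N .
\]
\end{lemma}

\begin{proof}
The first bound follows from $|\cP_N(\cX)|\le(N+1)^d\le(eN)^d$. For the second,
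put $r_n=\log n!-n\log n+n$. Then $r_0=0$, and $0\le r_n\le1+\log n$ for
$n\ge1$, because $n^n/n!\le e^n$ and $\log(n-1)!\le\int_1^n\log s\,ds$. Since
$|\cT_N(\nu)|=N!/\prod_x(N\nu_x)!$, the quantity to be estimated is
$r_N-\sum_xr_{N\nu_x}$, a difference of two numbers in $[0,\gamma_N]$.
\end{proof}

\end{document}
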